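\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CB}{\mathscr{CB}}
\newcommand{\wap}{\mathscr{WAP}}

\begin{document}

\title[Extreme non-Arens regularity of the group algebra]{A Short Proof of the Extreme Non-Arens Regularity of the Group Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filali and Galindo proved that $L^1(G)$ is extremely non-Arens regular for every infinite locally compact group $G$, and that $L^\infty(G)/\CB(G)$ contains a linear isometric copy of $L^\infty(G)$ when $G$ is not discrete. We give a short, self-contained proof of both theorems. It uses no structure theory of compact or locally compact groups, and it treats all non-discrete groups at once.
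\end{abstract}
\maketitle

\section{Introduction}
Arens \cite{A} showed that the product of a Banach algebra $A$ has two natural extensions to $A^{**}$. When they agree, $A$ is called \emph{Arens regular}. By a theorem of Pym \cite{P}, this happens exactly when $A^*$ equals the space $\wap(A)$ of weakly almost periodic functionals, those $f\in A^*$ for which $a\mapsto f(a\,\cdot)$ is a weakly compact operator from $A$ to $A^*$. The size of $A^*/\wap(A)$ therefore measures the failure of regularity. Granirer \cite{G} called $A$ \emph{extremely non-Arens regular} if some closed subspace of this quotient can be mapped onto $A^*$ by a bounded linear operator.

Young \cite{Y} proved that $L^1(G)$ is not Arens regular if the locally compact group $G$ is infinite. Extreme non-Arens regularity was obtained by Filali and Vedenjuoksu \cite{FV} for discrete groups, and by Bouziad and Filali \cite{BF} for groups whose compact covering number is at least their local weight. The general case is the first of the following two theorems of Filali and Galindo \cite{FG}. Here $\CB(G)$ denotes the bounded continuous functions on $G$.

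\medskip
\noindent{\bf Theorem A.} {\it If $G$ is an infinite locally compact group, then $L^1(G)$ is extremely non-Arens regular.}

\medskip
\noindent{\bf Theorem B.} {\it If $G$ is a non-discrete locally compact group, then $L^\infty(G)$ embeds linearly and isometrically in $L^\infty(G)/\CB(G)$.}
\medskip

The main difficulty lies in non-metrizable groups. The earlier proofs pass through a space $\ell^\infty(\eta)$, whereas $L^\infty(G)$ contains no copy of $\ell^\infty(\eta)$ if $G$ is compact and $\eta$ is uncountable \cite{R}. The proof in \cite{FG} first treats products with a metrizable factor. It reduces the general case to such products by the structure theorems of Yamabe, Davis, and Grekas and Mercourakis, together with the isomorphism theorem for standard measure spaces, and it ends by composing seven isometries. The general criteria developed later in \cite{FG2,FG3} again go through $\ell^\infty(\eta)$, and those papers refer to \cite{FG} for Theorem A. We know of no other proof of the general case.

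In this note we prove both theorems without decomposing the group into factors. Theorem B will need only the basic properties of Haar measure and the theorems of Hahn--Banach, Banach--Alaoglu and Krein--Milman.

\subsection{The spaces}
Scalars are complex. The dual $L^\infty(G)$ of $L^1(G)$ consists of the bounded locally measurable functions, identified when they agree locally almost everywhere. Concretely, let $H$ be an open $\sigma$-compact subgroup, and let $(z_i)_{i\in I}$ represent its left cosets. Then an element $f\in L^\infty(G)$ is the same thing as a bounded family $(f_i)_{i\in I}$ in $L^\infty(H)$, where
\begin{equation}\label{cosets}
f_i(x)=f(z_ix)\quad(x\in H),\qquad \|f\|=\sup_{i\in I}\|f_i\|;
\end{equation}
see \cite[Section 2.3]{Fo}.

Two standard facts on weak almost periodicity will be used, both only for Theorem A. The first is that $\wap(L^1(G))$ is the space $\wap(G)\subseteq\CB(G)$ of continuous weakly almost periodic functions \cite{U}. The second is Grothendieck's criterion \cite[Appendix A]{BJM}: if $\phi\in\wap(G)$ and $(x_m)$, $(y_n)$ are sequences in $G$, then
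\begin{equation}\label{groth}
\lim_m\lim_n\phi(x_my_n)=\lim_n\lim_m\phi(x_my_n),
\end{equation}
provided that both sides exist.

\subsection{Outline of the proof}
Let $H$ be non-discrete and $\sigma$-compact. There are two steps.
\begin{itemize}
\item In Section \ref{sec:small} we show that $L^\infty(H)$ embeds isometrically in $L^\infty(E)$ for every set $E\subseteq H$ of positive finite measure, however small.
\item In Section \ref{sec:osc} we find disjoint sets $E_1,s_1E_1,E_2,s_2E_2,\dots$, where the $s_n$ accumulate at the identity. We put a copy of $f$ on each $E_n$ and its negative on $s_nE_n$. For suitable $n$, a given continuous function is almost unchanged by the passage from $E_n$ to $s_nE_n$, so it cannot approximate both copies.
\end{itemize}
Section \ref{sec:final} applies this on each coset of $H$ in $G$. It also contains a short proof of the discrete case of Theorem A.

The first step is classical measure theory. It follows from the homogeneity of Haar measure (Lemma \ref{homog}) and Maharam's theorem \cite{M}, \cite[\S331]{Fr}, but we prove it directly. The recursion is Maharam's. Each stage is carried out by the extreme point argument of Lindenstrauss \cite{L}, in the form used for infinitely many constraints by Kingman and Robertson \cite{KR}; see also \cite{KS}. The use of opposite signs against continuity, and the passage to cosets, are taken from \cite[Theorem 3.1 and Corollary 4.2]{FG}. What we add is the pairing of $E_n$ with $s_nE_n$, which removes the need for a metrizable factor, and the observation that the first step then replaces all the structure theory.

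\section{Notation and terminology}
\subsection{Haar measure}
Until the end of Section \ref{sec:osc}, $H$ is a non-discrete, $\sigma$-compact, locally compact group with identity $e$ and left Haar measure $\lambda$. Subsets of $H$ whose measure is taken are Borel, and $\chi_A$ is the characteristic function of $A$. Since $\lambda$ is $\sigma$-finite, we may fix a probability measure $\nu$ on $H$ with the same null sets.

We use two elementary properties of $\lambda$. First, points are null and $\lambda$ is regular, so every set of positive measure has subsets of arbitrarily small positive measure. Second, if $Y$ and $F$ have positive measure, then
\begin{equation}\label{meet}
\lambda(Y\cap xF)>0\quad\text{for some }x\in H.
\end{equation}
Indeed, we may take $Y$ and $F$ compact, and then Fubini's theorem gives $\int\lambda(Y\cap xF)\,d\lambda(x)=\lambda(Y)\lambda(F^{-1})>0$.

\subsection{Banach spaces and isometries}
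Isometries need not be surjective. On $L^\infty$-spaces, $\|\cdot\|$ is the essential supremum norm. A subset of a Banach space is \emph{total} if its linear span is dense. We write $\tau$ for the least cardinality of a dense subset of $L^1(H)$, and identify this infinite cardinal with its initial ordinal.

Let $Z$ be a closed subspace of a Banach space $X$. We say that a linear map $T\colon X\to X$ \emph{avoids} $Z$ if
\[
\|Tf\|\le\|f\|\le\|Tf-\phi\|\qquad\text{for all }f\in X,\ \phi\in Z.
\]
In that case $f\mapsto Tf+Z$ is a linear isometry of $X$ into $X/Z$, and $T$ also avoids every closed subspace of $Z$.

\section{$L^\infty(H)$ is contained in $L^\infty(E)$}\label{sec:small}
We begin by checking that $L^1(F)$ is as large as $L^1(H)$ whenever $F$ is not null.

\begin{lemma}\label{homog}
If $\lambda(F)>0$, then every total subset $S$ of $L^1(F)$ has cardinality at least $\tau$.
\end{lemma}

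\begin{proof}
The set $S$ is infinite, because $F$ has subsets of arbitrarily small positive measure. Among the countable unions of left translates of $F$, there is one, say $\bigcup_nx_nF$, of largest $\nu$-measure. Its complement is null, since otherwise \eqref{meet} would give a larger one. Hence the left translates of the members of $S$ by the points $x_n$ form a total subset of $L^1(H)$. Taking linear combinations with coefficients in $\mathbb Q+i\mathbb Q$, we get $\tau\le|S|$.
\end{proof}

\begin{theorem}\label{small}
If $E\subseteq H$ and $0<\lambda(E)<\infty$, then there is a linear isometry $J\colon L^\infty(H)\to L^\infty(E)$.
\end{theorem}

\begin{proof}
Let $\mu$ be the restriction of $\lambda/\lambda(E)$ to $E$. The space $L^1(\nu)$ is isometrically isomorphic to $L^1(H)$, and simple functions are dense in it. So there are sets $B_\xi\subseteq H$, $\xi<\tau$, whose characteristic functions are total in $L^1(\nu)$. We shall construct sets $A_\xi\subseteq E$, $\xi<\tau$, such that
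\begin{equation}\label{match}
\mu(A_P)=\nu(B_P)\qquad\text{for every finite }P\subseteq\tau,
\end{equation}
where $A_P=\bigcap_{\xi\in P}A_\xi$ and $B_P=\bigcap_{\xi\in P}B_\xi$, with $A_\emptyset=E$ and $B_\emptyset=H$.

For finite $Q$, the sets $A_\xi$, $\xi\in Q$, cut $E$ into $2^{|Q|}$ possibly empty \emph{cells}, and the sets $B_\xi$, $\xi\in Q$, cut $H$ into corresponding cells. By inclusion--exclusion, if \eqref{match} holds for all $P\subseteq Q$, then corresponding cells have equal measure.

Let $\eta<\tau$, and suppose that the $A_\xi$, $\xi<\eta$, have been chosen so that \eqref{match} holds for all finite $P\subseteq\eta$. Let $C$ be the set of $g\in L^\infty(E)$ with $0\le g\le1$ and
\begin{equation}\label{constraint}
\int_{A_P}g\,d\mu=\nu(B_P\cap B_\eta)\qquad\text{for every finite }P\subseteq\eta.
\end{equation}
Any finitely many of these equations can be satisfied together. Indeed, given a finite $Q\subseteq\eta$, let $g$ take the value $\nu(B\cap B_\eta)/\nu(B)$ on the cell of $E$ corresponding to the cell $B$ of $H$, ignoring null cells. Then \eqref{constraint} holds for all $P\subseteq Q$. Since $\{g:0\le g\le1\}$ is weak$^*$ compact, $C$ is non-empty. It is also convex and weak$^*$ compact, so it has an extreme point $g$.

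We claim that $g$ is a characteristic function. If not, the set $F=\{\varepsilon\le g\le1-\varepsilon\}$ has positive measure for some $\varepsilon>0$. There are fewer than $\tau$ finite sets $P\subseteq\eta$, so by Lemma \ref{homog} the functions $\chi_{A_P\cap F}$ are not total in $L^1(F)$. The Hahn--Banach theorem gives a non-zero $h\in L^\infty(E)$, vanishing off $F$, with $\int_{A_P}h\,d\mu=0$ for all these $P$. Passing to a multiple of its real or imaginary part, we may assume that $h$ is real and $|h|\le\varepsilon$. Then $g\pm h\in C$, a contradiction. Thus $g=\chi_{A_\eta}$ for some $A_\eta\subseteq E$, and \eqref{constraint} extends \eqref{match} to all finite $P\subseteq\eta+1$. This completes the recursion.

For a finite sum $f=\sum c_\xi\chi_{B_\xi}$, put $Jf=\sum c_\xi\chi_{A_\xi}$. These two functions take the same value on corresponding cells, so
\begin{equation}\label{tails}
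\int_E(|Jf|-c)^+\,d\mu=\int_H(|f|-c)^+\,d\nu\qquad\text{for every }c\ge0.
\end{equation}
The case $c=0$ shows that $J$ is well defined and extends to a linear isometry $L^1(\nu)\to L^1(\mu)$. By continuity, \eqref{tails} holds for all $f\in L^1(\nu)$. Its left side vanishes exactly when $|Jf|\le c$ a.e., and its right side exactly when $|f|\le c$ a.e. Hence $J$ maps $L^\infty(H)$ isometrically into $L^\infty(E)$.
\end{proof}

\section{$L^\infty(H)/\CB(H)$ contains $L^\infty(H)$}\label{sec:osc}
We now choose the sets that will carry the copies given by Theorem \ref{small}. The sequence $(s_n)$ below is not required to converge, and this is why metrizability plays no role.

\begin{lemma}\label{pairs}
Let $K$ be a compact neighbourhood of $e$. There are points $s_n\in H$ and sets $E_n\subseteq K$ of positive measure, $n\ge1$, such that
\begin{enumerate}
\item[(i)] every neighbourhood of $e$ contains some $s_n$;
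\item[(ii)] the sets $E_1,s_1E_1,E_2,s_2E_2,\dots$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $K$ is infinite, so it contains distinct points $x_1,x_2,\dots$ with an accumulation point $x$. Dropping one of them if necessary, we may assume that $x_n\ne x$ for all $n$. The points $s_n=x_nx^{-1}\ne e$ satisfy (i).

We choose the $E_n$ recursively, with $\lambda(E_n)\le2^{-n-2}\lambda(K)$. At stage $n$, put $D=\bigcup_{k<n}(E_k\cup s_kE_k)$. Then
\[
\lambda(D\cup s_n^{-1}D)\le4\sum_{k<n}\lambda(E_k)<\lambda(K),
\]
so $R=K\setminus(D\cup s_n^{-1}D)$ has positive measure. As $s_n\ne e$, we can cover $K$ by finitely many open sets $W$ with $W\cap s_nW=\emptyset$. For one of them, $R\cap W$ has positive measure. Let $E_n$ be a subset of $R\cap W$ of sufficiently small positive measure. Then $E_n$ and $s_nE_n$ miss each other and miss $D$.
\end{proof}

\begin{theorem}\label{osc}
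There is a linear map $T\colon L^\infty(H)\to L^\infty(H)$ that avoids $\CB(H)$.
\end{theorem}

\begin{proof}
Take $K$, $s_n$ and $E_n$ as in Lemma \ref{pairs}, and linear isometries $J_n\colon L^\infty(H)\to L^\infty(E_n)$ as in Theorem \ref{small}. Define
\[
Tf(x)=J_nf(x),\qquad Tf(s_nx)=-J_nf(x)\qquad(x\in E_n,\ n\ge1),
\]
and $Tf=0$ elsewhere. By (ii), $T$ is a well-defined linear isometry.

Let $\phi\in\CB(H)$. For almost every $x\in E_n$,
\[
2|J_nf(x)|=|Tf(x)-Tf(s_nx)|\le2\|Tf-\phi\|+|\phi(x)-\phi(s_nx)|.
\]
Taking the essential supremum over $E_n$, we obtain, for every $n$,
\[
2\|f\|\le2\|Tf-\phi\|+\sup_{x\in K}|\phi(x)-\phi(s_nx)|.
\]
Since $K$ is compact, $\sup_{x\in K}|\phi(x)-\phi(sx)|\to0$ as $s\to e$. By (i), it follows that $\|f\|\le\|Tf-\phi\|$.
\end{proof}

\section{The final step}\label{sec:final}
We first obtain Theorem B.

\begin{theorem}\label{B}
Let $G$ be a non-discrete locally compact group. Then some linear map on $L^\infty(G)$ avoids $\CB(G)$. In particular, $L^\infty(G)/\CB(G)$ contains a linear isometric copy of $L^\infty(G)$.
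\end{theorem}

\begin{proof}
Let $H$ be the subgroup generated by a compact neighbourhood of the identity. It is open, $\sigma$-compact and non-discrete. With $T$ as in Theorem \ref{osc} and the notation of \eqref{cosets}, define $\widetilde T$ on $L^\infty(G)$ by $(\widetilde Tf)_i=Tf_i$. Clearly $\|\widetilde Tf\|\le\|f\|$. If $\phi\in\CB(G)$, then each $\phi_i$ lies in $\CB(H)$, so
\[
\|\widetilde Tf-\phi\|=\sup_i\|Tf_i-\phi_i\|\ge\sup_i\|f_i\|=\|f\|.\qedhere
\]
\end{proof}

For discrete groups, Theorem A is due to \cite{FV} and \cite{BF}. To keep the note complete we include a proof, by the familiar method of upper and lower triangles (see \cite{FG2,FG3} and the references there).

\begin{lemma}\label{discrete}
Let $G$ be an infinite discrete group. Then some linear map on $\ell^\infty(G)$ avoids $\wap(G)$.
\end{lemma}

\begin{proof}
For $\alpha<|G|$, choose recursively
\[
x_\alpha\notin\{x_\beta y_\gamma y_\delta^{-1}:\beta,\gamma,\delta<\alpha\},\qquad
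y_\alpha\notin\{x_\beta^{-1}x_\gamma y_\delta:\beta,\gamma\le\alpha,\ \delta<\alpha\}.
\]
This is possible because fewer than $|G|$ points are excluded each time. These conditions make $(\alpha,\beta)\mapsto x_\alpha y_\beta$ injective. Since $|G\times\N|=|G|$, we may relabel the two families as $x_{g,m}$ and $y_{g,n}$, with $g\in G$ and $m,n\in\N$. For $f\in\ell^\infty(G)$, define
\[
Tf(x_{g,m}y_{g,n})=\begin{cases}\phantom{-}f(g),&m<n,\\-f(g),&m\ge n,\end{cases}
\]
and $Tf=0$ elsewhere. Then $T$ is linear and $\|Tf\|=\|f\|$.

Fix $\phi\in\wap(G)$ and $g\in G$. By a diagonal argument, both iterated limits of $\phi(x_{g,m}y_{g,n})$ exist along suitable subsequences. By \eqref{groth}, they have a common value $c$. The corresponding iterated limits of $Tf$ are $f(g)$ and $-f(g)$. Hence
\[
2|f(g)|\le|f(g)-c|+|-f(g)-c|\le2\|Tf-\phi\|.\qedhere
\]
\end{proof}

Theorem A now follows, in its isometric form.

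\begin{theorem}\label{A}
Let $G$ be an infinite locally compact group. Then the quotient $L^\infty(G)/\wap(L^1(G))$ contains a linear isometric copy of $L^\infty(G)$. In particular, $L^1(G)$ is extremely non-Arens regular.
\end{theorem}

\begin{proof}
Recall that $\wap(L^1(G))=\wap(G)\subseteq\CB(G)$. By Theorem \ref{B} or Lemma \ref{discrete}, some linear map on $L^\infty(G)$ avoids this space, and so induces the required isometry. The range of the isometry is closed, and its inverse maps that range onto $L^\infty(G)$.
\end{proof}

When $G$ is Abelian, the Fourier algebra $A(G)$ is isometrically isomorphic to $L^1(\widehat G)$. So we also recover the last corollary of \cite{FG}.

\begin{corollary}
The Fourier algebra of an infinite locally compact Abelian group is extremely non-Arens regular.
\end{corollary}

\end{document}
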